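\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}

\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\I}{\mathscr I}
\renewcommand{\O}{\mathscr O}
\newcommand{\hr}[1]{\mathscr H(#1)}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Ab}{\mathsf A}
\newcommand{\D}{\mathbf D}
\newcommand{\Bl}{\mathrm{Bl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Flattening Berkovich spaces by cutting and blowing up}
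\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G22}
\keywords{Berkovich spaces, flattening, blow-ups, quasi-\'etale morphisms}

\begin{document}

\begin{abstract}
Ducros has shown that a coherent sheaf on the source of a morphism $Y\to X$ of compact Berkovich spaces can be flattened, on a suitable domain of the base-changed source, by blow-ups and quasi-\'etale morphisms. We show that it can be flattened on the whole source by alternately cutting the base into finitely many locally closed analytic domains and blowing up. If $X$ is reduced of dimension $N\geq 2$ and the fibres have dimension at most $d$, then $\min(d+1,N-1)$ blow-ups suffice, and this is optimal for all $d$ and $N$. If the domains are required to be compact, quasi-\'etale morphisms can be avoided over reduced bases of dimension at most two, but not in dimension three.
\end{abstract}

\maketitle
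\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This article brings the non-archimedean flattening theorem of Ducros \cite{D21} closer to its model, the theorem of Raynaud and Gruson \cite{RG}. It then shows by examples that the remaining differences cannot be removed.

\subsection*{The results of \cite{D21}}
Let $k$ be a complete ultrametric field and $f\colon Y\to X$ a morphism of compact $k$-analytic spaces. Let $\F$ be a coherent sheaf on $Y$ whose support has relative dimension at most $d$, and let $B\subset X$ be the image of the locus where $\F$ is not $X$-flat.

For noetherian schemes, one blow-up, with centre supported on the closure of $B$, makes the strict transform of $\F$ flat \cite[Thm.~5.2.2]{RG}. In the analytic setting Ducros uses a \emph{tower}
\[Z=Z_h\to T_{h-1}\to Z_{h-1}\to\cdots\to Z_1\to T_0\to Z_0=X\]
of compact spaces, in which each $T_j\to Z_j$ is quasi-\'etale and each $Z_{j+1}\to T_j$ is a blow-up. His main theorem \cite[Thm.~6.6]{D21} gives a tower of length $h=d+1$ and a compact analytic domain $V$ of $Y\times_XZ$ on which the strict transform of $\F$ is flat. It also says that $V$ is large; for instance, its image contains $Y\setminus f^{-1}(B)$.

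This statement differs from the schematic one in three ways: it involves quasi-\'etale morphisms, it shrinks the source, and it needs several blow-ups. In \cite[7.12]{D21} Ducros gives reasons to expect that quasi-\'etale morphisms are unavoidable. This expectation is repeated in \cite{D23} and \cite{FF}.

\subsection*{The main theorem}
A \emph{cut} of an analytic space $W$ is the morphism $\coprod W_i\to W$ attached to a finite partition of $W$ into locally closed analytic domains. For example, the closed unit disc can be cut into $\{|t|<1\}$ and $\{|t|=1\}$. Put $N=\dim X$.

\begin{thA}
Let $h=\min(d+1,\max(1,N-1))$ if $X$ is reduced, and $h=\min(d+1,\max(1,N))$ in general. There is a morphism $X'\to X$, composed of $h$ cuts alternating with $h$ blow-ups whose centres lie above $B$, such that:
\begin{enumerate}
\item the support of the last exceptional divisor is exactly the preimage of $B$;
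\item the strict transform of $\F$ is $X'$-flat on the whole of $Y\times_XX'$.
\end{enumerate}
\end{thA}

Thus no quasi-\'etale morphism other than a cut occurs, and the source is not shrunk. Above $X\setminus B$ the morphism $X'\to X$ is bijective and preserves completed residue fields. There is no hypothesis on $k$, nor on the boundary of $f$.

The full statement is Theorem \ref{main}. It also treats flatness in dimensions $\geq n$ and $\Gamma$-strict spaces, and it realizes $X'$ inside a tower of compact spaces. It therefore contains \cite[Thm.~6.6]{D21}, with a length that is now bounded by the dimension of the base.

\subsection*{Optimality}
The number of blow-ups cannot be lowered (Theorem \ref{lower}).

\begin{thB}
For all $N\geq1$ and $d\geq0$ there is a morphism of polydiscs $Y\to X$, with $\dim X=N$ and fibres of dimension at most $d$, for which neither Theorem A nor \cite[Thm.~6.6]{D21} holds for $\O_Y$ with fewer than $\min(d+1,\max(1,N-1))$ blow-ups.
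\end{thB}

The domains in a cut are not compact. If one insists on compact domains, the expectation of \cite[7.12]{D21} is correct from dimension three on (Theorem \ref{compact}).

\begin{thC}
If $X$ is reduced of dimension at most $2$, then \cite[Thm.~6.6]{D21} holds with blow-ups of compact domains of $X$ in place of towers. If $k$ is not trivially valued, there is a quasi-finite morphism to the three-dimensional polydisc for which that theorem fails, for towers of any length, when quasi-\'etale morphisms are replaced by embeddings of compact domains.
\end{thC}

\subsection*{About the methods}
We use Ducros's theorem as an input and do not reprove it. The work consists in improving an arbitrary tower.

We first show that a quasi-\'etale morphism can be replaced by a finite \'etale one after a base change which has a section over a cut (Proposition \ref{splitcov}). Taking products of conjugates of the centres then turns any tower into one whose quasi-\'etale steps all have such sections.

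To shorten a tower, we apply flattening \emph{to the tower itself}. Its fibres over $X$ have dimension at most $N-1$, so $N-1$ steps make it quasi-finite. What is left is a finite modification, which can be absorbed into the last blow-up (Theorem \ref{shorten}).

\subsection*{Links with earlier work}
Theorem A is an analogue of Hironaka's local flattening theorem \cite{Hir}. Gardener and Schoutens \cite{GS} stated a rigid version for the whole source, using blow-ups of affinoid domains, and Lipshitz and Robinson \cite{LR} disproved it. Theorem A shows that a statement of this kind holds once the domains may be defined by strict inequalities.

The sequel \cite{D23} refines and applies \cite[Thm.~6.6]{D21}, still with quasi-\'etale morphisms. It studies images under a quasi-\'etale morphism by stratifying the target according to the cardinality of the fibres \cite[Thm.~0.2]{D23}, and Proposition \ref{splitcov} is a variant of that idea. Ferreira-Filoramo \cite{FF} has recently removed quasi-\'etale morphisms in a local flattening theorem for \emph{boundaryless} morphisms. Theorem C shows that some such hypothesis is needed as long as the domains are compact.

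Theorems A and C were suggested by model theory. Quantifier elimination holds when functions on open discs are allowed \cite{Lip}; Cluckers and Lipshitz \cite{CL} showed that henselian functions suffice, and that strictly convergent series alone fail in three variables. The example for Theorem C is in the spirit of theirs. Like those of \cite{LR} and of Temkin \cite[\S4.4]{D18}, it uses a series without analytic continuation. The example for Theorem B iterates that of Osgood \cite{Osg}.

\section{Reminders, conventions, notation}

\subsection{The setting}
The absolute value of $k$ may be trivial. Fix a subgroup $\Gamma\subset\mathbf R_{>0}$ with $|k^\times|\cdot\Gamma\neq\{1\}$. Analytic spaces are those of \cite{Ber}. A \emph{compact space} is a compact (in particular Hausdorff) $\Gamma$-strict $k$-analytic space. A \emph{compact domain} is a compact $\Gamma$-strict analytic domain. Facts stated below without reference are recalled in \cite[\S1]{D21}.

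\subsection{Dimension and Zariski topology}\label{zar}
Let $d_k(x)$ be the sum of the residual transcendence degree and the rational rank of $\hr x$ over $k$. This invariant is additive in towers of fields, and $\dim X=\sup_x d_k(x)$. The set $\Ab(X)$ of points with $d_k(x)=\dim_xX$ is dense in every irreducible component of $X$. The relative dimension of a morphism is upper semicontinuous for the Zariski topology of the source.

A nowhere dense Zariski closed subset contains no non-empty analytic domain. A compact domain containing a Zariski closed subset is a neighbourhood of it, because closed immersions are boundaryless \cite[Cor.~5.7]{Tem}.

\subsection{Flatness}\label{flat}
Let $f\colon Y\to X$ be a morphism and $\F$ a coherent sheaf on $Y$. The locus $\Q(\F/X)$ where $\F$ is not $X$-flat is Zariski closed. So is the set $\Q(\F/X)_{\geq n}$ of points at which $\Q(\F/X)$ has relative dimension at least $n$. We say that $\F$ is \emph{$X$-flat in dimensions $\geq n$} if the latter set is empty.
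\begin{enumerate}
\item[(a)] The formation of $\Q(\F/X)_{\geq n}$ commutes with restriction to analytic domains of $Y$ and with quasi-\'etale base change. After an arbitrary base change, the new set is contained in the preimage of the old one.
\item[(b)] The image of a flat morphism of compact spaces is a compact domain.
\item[(c)] If $X$ is reduced, $\F$ is flat at every point above $\Ab(X)$ \cite[Thm.~10.3.7]{D18}.
\item[(d)] If $f$ has relative dimension $0$ on a dense Zariski open subset of $Y$, the set of points where it has positive relative dimension is $\Q(\O_Y/X)_{\geq1}$ \cite[Lemma~7.2~(2)]{D21}.
\end{enumerate}

\subsection{Quasi-\'etale morphisms}\label{qe}
Let $U\to W$ be a quasi-\'etale morphism of affinoid spaces. Every point of $U$ has an affinoid neighbourhood which is a domain in an \'etale $W$-space, and the ring map $\O(W)\to\O(U)$ is regular \cite[Thms.~5.4.6 and 5.5.3]{D18}. A quasi-\'etale morphism is \'etale outside its boundary, in particular at rigid points.

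\subsection{Blow-ups}\label{bl}
See \cite[\S5]{D21}. Cartier divisors are effective, and they remain Cartier after pull-back by a flat morphism or a blow-up. We often use one letter for a divisor and its pull-backs. If a product of coherent ideals is invertible, so is each factor.

Blow-ups commute with flat base change and do not increase dimension. The image of a blow-up is the union of the irreducible components not contained in the centre. Over an affinoid domain a blow-up is the analytification of a projective morphism. Hence it is finite outside a Zariski closed subset of the target, namely the set of points with positive-dimensional fibre.

Let $T$ be compact, and let $C'$ be a closed subspace of $\Bl_CT$ lying above $C$. Then $\Bl_{C'}\Bl_CT$ is the blow-up of $T$ along a closed subspace with the same support as $C$ \cite[Lemma~5.10]{D21}. Multiplying its ideal by that of $C$, we may assume that this subspace contains $C$.

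\subsection{Strict transforms}\label{strict}
Let $S$ be a Cartier divisor on $Z$ and $\G$ a coherent sheaf on a $Z$-space. We write $\G\oslash S$ for the quotient of $\G$ by its sections supported set-theoretically above $S$. This operation commutes with restriction to analytic domains and with quasi-\'etale base change. The map $\G\to\G\oslash S$ is an isomorphism wherever $\G$ is $Z$-flat \cite[6.1--6.4]{D21}.

Given $Y\to X$, $\F$ and an $X$-space $Z$, we put $Y_Z=Y\times_XZ$ and write $\F_Z$ for the pull-back of $\F$ to $Y_Z$.

\begin{lemm}\label{transport}
Let $Y$, $Z$, $W$ and $U$ be compact spaces over a compact space $X$. Let $\F$ be a coherent sheaf on $Y$, and let $S\subset Z$ and $D\subset W$ be Cartier divisors. Suppose given $X$-morphisms $U\to W$ and $\psi\colon U\to Z$, the first quasi-\'etale, such that $\psi^{-1}(S)$ lies above $D$.

If $\F_Z\oslash S$ is $Z$-flat in dimensions $\geq n$ on a compact domain $V\subset Y_Z$, then the image of $V\times_ZU$ in $Y_W$ is a compact domain on which $\F_W\oslash D$ is $W$-flat in dimensions $\geq n$.
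\end{lemm}

\begin{proof}
Let $\G$ be the pull-back of $\F_Z\oslash S$ to the compact domain $V\times_ZU$ of $Y_U$. It is $U$-flat in dimensions $\geq n$, hence so is $\G\oslash D$ by \ref{strict}. On this domain, the kernel of $\F_U\to\G$ is supported above $D$. Therefore $\G\oslash D$ is the restriction of $\F_U\oslash D$, which is the pull-back of $\F_W\oslash D$. Now apply \ref{flat} (a) and (b).
\end{proof}

\section{Pieces and split coverings}

\subsection{}
A \emph{piece} of a compact space is a difference $A\setminus A'$ of two compact domains. It is a locally closed analytic domain. Pieces are stable under finite intersections and under preimages by morphisms of compact spaces. A finite union of pieces is called \emph{constructible}. The constructible sets form a Boolean algebra.

\begin{lemm}\label{envelope}
Let $E$ be a constructible subset of a compact space $W$. Let $P$ and $D$ be Zariski closed subsets of $W$ with $P\cap E\subset D$. Then there is a compact domain $W'\supset E$ with $P\cap W'\subset D$.
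\end{lemm}

\begin{proof}
We may assume that $E=A\setminus A'$ is a piece, with $A'\subset A$. Let $P'$ be the union of the irreducible components of $P$ not contained in $D$. The analytic domain $P'\cap E$ of $P'$ is contained in $P'\cap D$, so it is empty (\ref{zar}). Thus $A'$ contains $P'\cap A$, and it is a neighbourhood of this set in $A$. The closure of $E$ is therefore a compact set disjoint from $P'$. Take for $W'$ a finite union of compact domains which avoid $P'$ and cover this closure.
\end{proof}

\begin{defi}
A \emph{split covering} of a compact space $W$ is a quasi-\'etale morphism $T\to W$, with $T$ a compact space, together with a subset $T^\circ\subset T$ of the following kind: $T^\circ$ is a finite disjoint union of pieces, which are mapped isomorphically onto the members of a partition of $W$ into pieces.
\end{defi}

This is an analogue of a Nisnevich covering.

\begin{prop}\label{splitcov}
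Let $U\to W$ be a quasi-\'etale morphism of compact spaces. There are a split covering $p\colon T\to W$, a finite \'etale morphism $U'\to T$ and a $W$-morphism $U'\to U$ such that $U'_t\to U_{p(t)}$ is surjective for all $t\in T^\circ$.
\end{prop}

\begin{proof}
We first reduce to a Galois situation.

\subsubsection{Reductions}
Suppose the problem is solved over finitely many compact domains $W_1,\dots,W_r$ covering $W$. Take the disjoint sum of the solutions, and replace each $T_i^\circ$ by its part above $W_i\setminus\bigcup_{l<i}W_l$. This solves the problem over $W$. So we may assume $W$ affinoid and shrink it around a given point. We may also replace $U$ by any compact quasi-\'etale $W$-space which maps onto it.

By \ref{qe} and compactness, we may thus assume that $W$ is connected and that $U$ is a finite sum of compact domains of finite \'etale covers of $W$. Choose a finite Galois cover $\widetilde W\to W$, with group $G$, which splits all these covers. After replacing $U$ by $U\times_W\widetilde W$, we have $U=\coprod_iA_i$, where the $A_i$ are compact domains of $\widetilde W$.

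\subsubsection{The split covering}
Let $\mathcal A$ be the finite set of $G$-translates of the $A_i$. For $J\subset\mathcal A$, let $G_J$ be the stabilizer of $J$ and put
\[A_J=\bigcap_{A\in J}A,\qquad E_J=A_J\setminus\bigcup_{A\in\mathcal A\setminus J}A,\]
with $A_\emptyset=\widetilde W$. The pieces $E_J$ partition $\widetilde W$, and $gE_J=E_{gJ}$. The quotients $T_J=A_J/G_J$ and $T_J^\circ=E_J/G_J$ are a compact domain and a piece of the finite \'etale $W$-space $\widetilde W/G_J$.

The set
\[\bigcup_{g\in G}gE_J=\Bigl(\bigcup_{g\in G}A_{gJ}\Bigr)\setminus\bigcup_{|J'|>|J|}A_{J'}\]
is a difference of $G$-stable compact domains, hence the preimage of a piece $F_J$ of $W$. It is the disjoint union of the $gE_J$ for $g\in G/G_J$. Each $gE_J$ is closed in it, being the trace of $A_{gJ}$, and is therefore also open. So $E_J\to F_J$ is a $G_J$-torsor, and $T_J^\circ\to F_J$ is an isomorphism. When $J$ runs through representatives of the $G$-orbits, the $F_J$ partition $W$. Thus $T=\coprod T_J$ and $T^\circ=\coprod T_J^\circ$ form a split covering.

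\subsubsection{The finite \'etale cover}
Above $T_J$, let $U'$ be the sum of copies of $A_J$ indexed by the pairs $(i,g)$ with $g^{-1}A_i\in J$. It is finite \'etale over $T_J$. Map the copy of index $(i,g)$ into $A_i$ by $g$.

Let $t\in T_J^\circ$, and choose $e\in E_J$ above $t$. A point of $A_i$ above $p(t)$ equals $ge$ for some $g\in G$. Then $e\in g^{-1}A_i$, so $g^{-1}A_i\in J$. The point is therefore the image of $e$, viewed in the copy of index $(i,g)$.
\end{proof}

\subsection{Products of conjugates}\label{norm}
We recall a classical construction. Let $q\colon U'\to T$ be finite \'etale and let $\I$ be a coherent ideal on $U'$. Over a connected affinoid domain of $T$, choose a Galois cover on which $U'$ splits into sections $\sigma_1,\dots,\sigma_r$. The ideal $\prod\sigma_i^*\I$ is Galois invariant, so it descends. These ideals glue to a coherent ideal $\mathrm N(\I)$ on $T$, with zero locus $q(\mathrm V(\I))$.

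If $\mathrm N(\I)$ becomes invertible on a $T$-space $T'$, then $\I$ becomes invertible on $U'\times_TT'$. This can be checked on the Galois cover, where it follows from \ref{bl}.

\section{Towers}

\begin{defi}
A \emph{tower} $\mathcal Z$ of length $h$ over a compact space $X$ starts with $(Z_0,S_0)=(X,\emptyset)$ and consists, for $0\leq j<h$, of:
\begin{itemize}
\item a quasi-\'etale morphism $T_j\to Z_j$, with $T_j$ a compact space;
\item a closed subspace $C_j$ of $T_j$ containing $T_j\times_{Z_j}S_j$;
\item the blow-up $Z_{j+1}=\Bl_{C_j}T_j$, with exceptional divisor $S_{j+1}$.
\end{itemize}
Its \emph{top} is $(Z,S)=(Z_h,S_h)$. Its \emph{locus} is the union of the images of the $C_j$ in $X$.
\end{defi}

The morphism $Z_j\setminus S_j\to X$ is quasi-\'etale, and $\Ab(T_j)$ maps into $\Ab(X)$ \cite[Lemma~5.17]{D21}.

\subsection{Operations on towers}\label{ops}
A tower can be lengthened without changing its top or its locus, by blowing up $S$. Finitely many towers of the same length $h\geq1$ have a disjoint sum, whose locus is the union of their loci.

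A tower can also be \emph{restricted} to a closed subspace $X'\subset X$. Put $Z'_0=X'$, $T'_j=T_j\times_{Z_j}Z'_j$, and let $Z'_{j+1}\subset Z_{j+1}$ be the blow-up of $T'_j$ along $C_j\cap T'_j$. If $B$ is the locus of the tower, the restriction has locus $B\cap X'$. Indeed, let $x\in B\cap X'$, and take $j$ minimal such that some $c\in C_j$ lies above $x$. Then $c$ does not lie above $S_j$. Since $Z'_j$ coincides with $Z_j\times_XX'$ outside $S_j$, we get $c\in T'_j$.

\begin{theo}[Ducros]\label{ducros}
Let $f\colon Y\to X$ be a morphism of compact spaces and $\F$ a coherent sheaf on $Y$ whose support has relative dimension at most $d$. Let $0\leq n\leq d+1$ and $B=f(\Q(\F/X)_{\geq n})$. There are a tower of length $d+1-n$, with top $(Z,S)$, and a compact domain $V\subset Y_Z$ such that:
\begin{enumerate}
\item $\F_Z\oslash S$ is $Z$-flat in dimensions $\geq n$ on $V$;
\item the image of $V$ in $Y$ contains $Y\setminus f^{-1}(B)$;
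\item the locus of the tower is contained in $B$, with equality if $B\cap\Ab(X)=\emptyset$.
\end{enumerate}
\end{theo}

Take the disjoint sum of the family given by \cite[Thm.~6.6]{D21}. Assertions (1), (4) and (5) of that theorem give everything except the inclusion of the locus in $B$.

This inclusion is not part of the printed statement, but the construction provides it. Each step of the induction in \cite[6.8.4]{D21} is an application of \cite[6.8.3]{D21}. A centre produced there, on a quasi-\'etale $Z_j$-space $T$, is supported either on the preimage of $S_j$, or on the union of this preimage and the image of $\Q(\F_T|_{Y'}/T)_{\geq n'}$. Here $Y'$ is a compact domain of $Y_T$ and $n'\geq n$; see assertion (A) in \cite[6.8.3]{D21}. By \ref{flat} (a) and induction, every centre lies above $B$.

\begin{lemm}\label{cover}
Let $g\colon P\to X$ be a morphism of compact spaces whose relative dimension is everywhere between $n$ and $d$, where $0\leq n\leq d$. There is a tower of length $d+1-n$ with locus $g(P)$.
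\end{lemm}

\begin{proof}
Let $X^+$ be the product of $X$ and the closed unit disc, and identify $X$ with $X\times\{0\}$. The coordinate of the disc is a non-zero-divisor on $X^+$ and vanishes on $P$, so $P\to X^+$ is nowhere flat. Hence $\Q(\O_P/X^+)_{\geq n}=P$. Moreover $g(P)$ does not meet $\Ab(X^+)$. Theorem \ref{ducros} gives a tower over $X^+$ with locus $g(P)$. Restrict it to $X$.
\end{proof}

\section{Splitting and shortening a tower}

\begin{defi}\label{defsplit}
Consider a tower with locus $B$ in which every $T_j\to Z_j$ is given as a split covering. Its \emph{core} $Z^\circ$ is the constructible set of points of $Z$ whose image in $T_j$ belongs to $T_j^\circ$ for all $j$. The tower is \emph{split} if, in addition, no point of $Z^\circ\setminus S$ lies above $B$.
\end{defi}

In a split tower, a point of the core belongs to $S$ if and only if it lies above $B$. Each $x\in X\setminus B$ has a unique preimage $x^\circ$ in the core, and $\hr{x^\circ}=\hr x$.

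\begin{defi}\label{defdom}
Let $\mathcal Z$ be a tower with top $(Z,S)$ and locus $B$. A split tower with top $(W,D)$ \emph{dominates} $\mathcal Z$ if its locus is $B$ and if there are a compact space $U$, a quasi-\'etale morphism $U\to W$ and an $X$-morphism $\psi\colon U\to Z$ such that:
\begin{enumerate}
\item[(a)] $\psi^{-1}(S)$ lies above $D$;
\item[(b)] $U_{x^\circ}\to Z_x$ is surjective for every $x\in X\setminus B$.
\end{enumerate}
\end{defi}

Domination turns flatness on a large domain into flatness on the whole source.

\begin{prop}\label{whole}
Let $f\colon Y\to X$ be a morphism of compact spaces, $\F$ a coherent sheaf on $Y$, and $\mathcal Z$ a tower with top $(Z,S)$ and locus $B$. Assume that $\F_Z\oslash S$ is $Z$-flat in dimensions $\geq n$ on a compact domain $V$ whose image contains $Y\setminus f^{-1}(B)$.

If a split tower with top $(W,D)$ dominates $\mathcal Z$, then $\Q((\F_W\oslash D)/W)_{\geq n}$ has no point above the core $W^\circ$.
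\end{prop}

\begin{proof}
Let $V'$ be the image of $V\times_ZU$ in $Y_W$. By Lemma \ref{transport}, it is a compact domain which does not meet $\Q((\F_W\oslash D)/W)_{\geq n}$. Let $E\subset Y_W$ be the preimage of $W^\circ$.

Let $e\in E$ be a point not lying above $D$, with images $y\in Y$ and $x\in X$. Then $x\notin B$ and $e$ lies above $x^\circ$. As $\hr{x^\circ}=\hr x$, the point $e$ is the only one above $(y,x^\circ)$. Choose $v\in V$ above $y$, and then $u\in U_{x^\circ}$ with the same image in $Z$ as $v$. Any point of $V\times_ZU$ above $(v,u)$ maps to $e$. Hence $e\in V'$.

The constructible set $E\setminus V'$ thus lies above $D$. It is a union of analytic domains, and on an analytic domain lying above $D$ the sheaf $\F_W\oslash D$ is zero. So this sheaf is flat at every point of $E\setminus V'$.
\end{proof}

\begin{prop}\label{split}
Every tower is dominated by a split tower of the same length.
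\end{prop}

\begin{proof}
Let $B_j$ be the locus of the first $j$ steps of the given tower. Suppose that a split tower of length $j$, with top $(W_j,D_j)$, dominates these steps by means of $U_j\to W_j$ and $U_j\to Z_j$. For $j=0$ take $U_0=W_0=X$.

Apply Proposition \ref{splitcov} to $U_j\times_{Z_j}T_j\to W_j$. We get a split covering $R\to W_j$, a finite \'etale morphism $U'\to R$ and an $X$-morphism $U'\to T_j$. For $x\notin B_j$, let $r(x)$ be the point of $R^\circ$ above $x^\circ$. Then
\begin{equation}\label{surj}
U'_{r(x)}\to (T_j)_x\quad\text{is surjective.}
\end{equation}
Let $\I$ be the ideal on $U'$ induced by that of $C_j$. Blow up the product of $\mathrm N(\I)$ and the ideal of $D_j$ on $R$, and call the result $(W_{j+1},D_{j+1})$.

The centre lies above $B_{j+1}$. By \eqref{surj} it contains $r(x)$ for every $x\in B_{j+1}\setminus B_j$. The extended tower is therefore split, with locus $B_{j+1}$.

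By \ref{norm}, $\I$ becomes invertible on $U_{j+1}=U'\times_RW_{j+1}$. This gives a morphism $U_{j+1}\to Z_{j+1}$. Condition (a) holds because $\mathrm V(\I)$ lies above $\mathrm V(\mathrm N(\I))$. Condition (b) follows from \eqref{surj}, since both blow-ups are isomorphisms above $X\setminus B_{j+1}$.
\end{proof}

\subsection{}
Let $D$ be a Cartier divisor on a compact space $W$. A \emph{$D$-modification} of $W$ is a finite morphism $W'\to W$ which is an isomorphism outside $D$ and such that $D$ remains Cartier on $W'$. Equivalently, it is given by a coherent subalgebra of $\bigcup_m\O_W(mD)$. A composite of $D$-modifications is a $D$-modification.

\begin{lemm}\label{modif}
Let $W$ and $D$ be as above.
\begin{enumerate}
\item Every $D$-modification of $W$ is a blow-up whose centre has the same support as $D$.
\item Let $U\to W$ be a quasi-\'etale morphism of compact spaces and $U'\to U$ a $D$-modification. There are a $D$-modification $W'\to W$ and a $U$-morphism $U\times_WW'\to U'$.
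\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\mathscr A\subset\O_W(mD)$ be the algebra of the modification. The ideal $\mathscr J=\mathscr A\cdot\O_W(-(m+1)D)$ has zero locus $D$. If $s$ is a local equation of $D$, then $\mathscr J^r=s^{r(m+1)}\mathscr A$ for $r\geq1$. So the Rees algebra of $\mathscr J$ agrees in positive degrees with a polynomial algebra in one variable over $\mathscr A$, and its Proj is the spectrum of $\mathscr A$.

(2) Let $\mathscr M(A)$ be an affinoid domain of $W$ on which $D$ has an equation $s$. Let $A^\nu$ be the integral closure of $A$ in $A[1/s]$, and let $A_m$ be the $A$-algebra generated by $A^\nu\cap s^{-m}A$. It is finite over $A$.

If $\mathscr M(A')\to\mathscr M(A)$ is quasi-\'etale, then $A\to A'$ is regular. Integral closure commutes with regular base change of noetherian rings \cite[Prop.~6.14.4]{EGA}, so $(A')^\nu=A^\nu\otimes_AA'$. By flatness, $A'_m=A_m\otimes_AA'$.

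Hence the $A_m$ glue to a $D$-modification $W_m\to W$, and the same construction applied to $U$ gives $U\times_WW_m$. By compactness, the algebra of $U'$ is contained in that of $U\times_WW_m$ for large $m$.
\end{proof}

\begin{theo}\label{shorten}
Let $X$ be a non-empty compact space of dimension $N$, and let $\mathcal Z$ be a tower of any length over $X$, with locus $B$. Put $h=\max(1,N-1)$ if $B\cap\Ab(X)=\emptyset$, and $h=\max(1,N)$ otherwise. Then $\mathcal Z$ is dominated by a split tower of length $h$.
\end{theo}

\begin{proof}
A positive-dimensional irreducible component of a fibre of $Z_j\to X$ or of $T_j\to X$ lies in the Cartier divisor $S_j$, which has dimension at most $N-1$. These fibres therefore have dimension at most $\max(0,N-1)\leq h$.

\subsubsection{A tower of length $h$ with locus $B$}\label{step1}
By \ref{ops}, it is enough to show that the image of each irreducible component $P$ of each $C_j$ is the locus of a tower of length at most $h$. If the fibres of $P\to X$ have dimension at most $h-1$, this is Lemma \ref{cover} with $n=0$.

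Otherwise $h=N-1$, the set $B\cap\Ab(X)$ is empty, and some fibre of $P\to X$ has dimension $N-1$. Then $P$ does not meet $\Ab(T_j)$, so $\dim P\leq N-1$. The set of points of $P$ where the relative dimension is $N-1$ is Zariski closed and has dimension at least $N-1$. It is thus all of $P$. Lemma \ref{cover} with $n=d=N-1$ now gives a tower of length $1$.

\subsubsection{Making the $Z_j$ quasi-finite}\label{step2}
For each $j$, apply Theorem \ref{ducros} to $Z_j\to X$ and $\O_{Z_j}$, with $n=1$ and $d=h$. Since $\Q(\O_{Z_j}/X)\subset S_j$, we obtain towers of length $h$ with loci contained in $B$. Their sum with the tower of \ref{step1} has locus $B$. By Proposition \ref{split} this sum is dominated by a split tower $\mathcal W$ of length $h$, with top $(W,D)$.

Let $Z_j^\sharp$ be the closed subspace of $Z_j\times_XW$ with structure sheaf $\O\oslash D$. It contains all points not lying above $D$, and these are dense in it. By Proposition \ref{whole}, it is $W$-flat in dimensions $\geq1$ above $W^\circ$. It is quasi-\'etale over $W$ above $W^\circ\setminus D$, because this set lies above $X\setminus B$. Applying \ref{flat} (d) above each piece of $W^\circ$, we find that \emph{$Z_j^\sharp\to W$ has relative dimension $0$ above $W^\circ$}.

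\subsubsection{Climbing the tower $\mathcal Z$}\label{step3}
We construct by induction on $j$ a $D$-modification $W^{(j)}\to W$, a compact space $U_j$ quasi-\'etale over $W^{(j)}$, and an $X$-morphism $U_j\to Z_j$ satisfying (a) and (b) of Definition \ref{defdom}. A $D$-modification does not change the points $x^\circ$, so (b) makes sense. We start with $U_0=W^{(0)}=W$.

Given $U_j$, put $U=U_j\times_{Z_j}T_j$. Let $U^\circ$ be the preimage of $W^\circ$, and let $\I$ be the ideal on $U$ induced by that of $C_j$. The maps $U_{x^\circ}\to(T_j)_x$ are surjective. They remain so if $U$ is replaced by a compact domain containing $U^\circ$, and we shall do this twice.

The set $\mathrm V(\I)$ lies above $B$, so $\mathrm V(\I)\cap U^\circ\subset D$. By Lemma \ref{envelope} we may assume that $\mathrm V(\I)\subset D$. Let $U'$ be the blow-up of $U$ along $\I$. The composite
\[U'\hookrightarrow U\times_{T_j}Z_{j+1}\to U\times_XZ_{j+1}\to W\times_XZ_{j+1}\]
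has relative dimension $0$, since the first two arrows are monomorphisms and $U\to W$ has relative dimension $0$. Its image lies in $Z_{j+1}^\sharp$, because $U'\setminus D$ is dense in $U'$. By \ref{step2}, $U'\to W$ has relative dimension $0$ above $W^\circ$. Hence $U'\to U$ has no positive-dimensional fibre above $U^\circ$.

By \ref{bl} and Lemma \ref{envelope} we may now assume that $U'\to U$ is finite. It is then a $D$-modification. Lemma \ref{modif} (2) gives a $D$-modification $W^{(j+1)}\to W^{(j)}$ and morphisms
\[U_{j+1}:=U\times_{W^{(j)}}W^{(j+1)}\longrightarrow U'\longrightarrow Z_{j+1}.\]
Condition (a) holds because $\mathrm V(\I)\subset D$. Condition (b) holds because $(Z_{j+1})_x=(T_j)_x$ for $x\notin B$.

\subsubsection{Conclusion}
Let $m$ be the length of $\mathcal Z$. By Lemma \ref{modif} (1) and \ref{bl}, the composite of $W^{(m)}\to W$ with the last blow-up of $\mathcal W$ is a single blow-up, whose centre contains the old one and has the same support. Substitute it for the last blow-up of $\mathcal W$. The result is a split tower of length $h$ with locus $B$, and it dominates $\mathcal Z$ by \ref{step3}.
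\end{proof}

\section{Flattening a coherent sheaf}

\begin{theo}\label{main}
Let $f\colon Y\to X$ be a morphism of compact spaces, with $X$ non-empty of dimension $N$. Let $\F$ be a coherent sheaf on $Y$ whose support has relative dimension at most $d$. Let $0\leq n\leq d+1$ and $B=f(\Q(\F/X)_{\geq n})$. Put
\[h=\begin{cases}\min\bigl(d+1-n,\ \max(1,N-1)\bigr)&\text{if }B\cap\Ab(X)=\emptyset,\\[2pt]
\min\bigl(d+1-n,\ \max(1,N)\bigr)&\text{otherwise.}\end{cases}\]
There are a split tower of length $h$, with top $(Z,S)$ and core $Z^\circ$, and a compact domain $V$ of $Y_Z$ such that:
\begin{enumerate}
\item the locus of the tower is $B$;
\item $V$ contains every point of $Y_Z$ above $Z^\circ$;
\item $\F_Z\oslash S$ is $Z$-flat in dimensions $\geq n$ on $V$;
\item the image of $Z^\circ$ contains every point of $X$ outside the closure of $B\cap\Ab(X)$.
\end{enumerate}
\end{theo}

\subsection{Comments}

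\subsubsection{Reduced bases}
If $X$ is reduced, $B\cap\Ab(X)$ is empty by \ref{flat} (c). The first value of $h$ then applies, and $Z^\circ\to X$ and $V\to Y$ are surjective.

\subsubsection{Deduction of Theorem A}
Take $n=0$, and let $Z_j^\circ$ be the core of the first $j$ steps. Suppose that $Z_j^\circ$ has been partitioned into pieces, and let $X_j$ be their disjoint sum; we start with $X_0=X$. Intersecting with the partition attached to the split covering $T_j\to Z_j$ gives a cut of $X_j$. Each member of this cut is identified with a piece of $T_j$. Its blow-up along the trace of $C_j$ is a piece of $Z_{j+1}$, and these pieces partition $Z_{j+1}^\circ$. This defines $X_{j+1}$, and $X'=X_h$ has the properties stated in Theorem A.

\subsubsection{Comparison with \cite{D21}}
The single pair $(S\hookrightarrow Z\to X,V)$ satisfies the five assertions of \cite[Thm.~6.6]{D21}. The first is our (3), and it implies the second \cite[6.8.1]{D21}. The third follows from (1). The fourth and fifth follow from (1), (2) and (4).

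\subsubsection{Rational points}
Let $K$ be a complete extension of $k$. Every $K$-point of $X\setminus B$ lifts to exactly one $K$-point of $Z^\circ$. Consequently every $K$-point of $Y\setminus f^{-1}(B)$ lifts to a $K$-point of $V$, with no extension of $K$.

\subsection{Proof of Theorem \ref{main}}
If $n=d+1$, then $B$ is empty and the tower of length $0$ will do. Assume $n\leq d$.

Give $\Q(\F/X)_{\geq n}$ its reduced structure. Its relative dimension over $X$ is everywhere between $n$ and $d$, so Lemma \ref{cover} gives a tower of length $d+1-n$ with locus $B$. Let $\mathcal Z$ be its sum with the tower of Theorem \ref{ducros}. Then $\mathcal Z$ has locus $B$ and satisfies the hypothesis of Proposition \ref{whole}.

By Proposition \ref{split} or Theorem \ref{shorten}, whichever gives the smaller length, $\mathcal Z$ is dominated by a split tower of length $h$. From now on $Z_j$, $T_j$, $C_j$ and $(Z,S)$ refer to this split tower. It satisfies (1). By Proposition \ref{whole}, the Zariski closed set $\Q((\F_Z\oslash S)/Z)_{\geq n}$ does not meet the preimage of $Z^\circ$. Lemma \ref{envelope} gives a compact domain $V$ satisfying (2) and (3).

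For (4), let $x$ lie outside the closure of $B\cap\Ab(X)$. A point of $Z_j^\circ$ above $x$ lifts to a point $t\in T_j^\circ$. Suppose that $t$ does not lift to $Z_{j+1}$. Then it lies on an irreducible component of $T_j$ contained in $C_j$, hence in the closure of $\Ab(T_j)\cap C_j$. This set maps into $B\cap\Ab(X)$, a contradiction. So $t$ lifts to $Z_{j+1}^\circ$, and (4) follows by induction.\qed

\section{The number of blow-ups}

\begin{theo}\label{lower}
Let $N\geq1$ and $0\leq n\leq d$. In each case below there is a morphism of compact spaces $f\colon Y\to X$, with $\dim X=N$, with fibres of dimension at most $d$ and with $\Q(\O_Y/X)_{\geq n}=Y$, having the stated property.
\begin{enumerate}
\item $X$ and $Y$ are polydiscs, and every tower such that the image of $S$ contains $f(Y)$ has length at least $\min(d+1-n,\max(1,N-1))$.
\item $X$ is not reduced, and every tower with locus $f(Y)$ has length at least $\min(d+1-n,N)$.
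\end{enumerate}
\end{theo}

Both values of $h$ in Theorem \ref{main} are therefore optimal. In case (1), a domain of $Y_Z$ on which the strict transform of $\O_Y$ is flat in dimensions $\geq n$ must lie above $S$, by \ref{flat} (a). So the bound applies as soon as such a domain maps onto $Y$, and in particular to \cite[Thm.~6.6]{D21}.

\subsection{The example}
Choose $\rho<1$ in $|k^\times|\cdot\Gamma$, and let $\D$ be the closed disc of radius $\rho$. There are uncountably many power series in $t$ with coefficients in $\{0,1\}$ and no constant term. We can thus choose such series $g_2,\dots,g_{N-1}$ so that $t,g_2,\dots,g_{N-1}$ are algebraically independent over the prime field of $k$. They remain so over any extension of the prime field, because linear independence of monomials is preserved. Each $g_i$ maps $\D$ to $\D$.

For $0\leq j\leq N-1$, let $M_j=\D^N$, with coordinates $(s,t_1,\dots,t_j,w_{j+1},\dots,w_{N-1})$. Define $M_{j+1}\to M_j$ by keeping $s,t_1,\dots,t_j$ and substituting
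\[w_{j+1}\mapsto st_{j+1},\qquad w_i\mapsto s\bigl(w_i+g_i(t_{j+1})\bigr)\quad(i>j+1).\]
A star will denote the open subset $s\neq0$. This morphism identifies $M_{j+1}^*$ with the analytic domain of $M_j^*$ on which $|w_i|\leq\rho|s|$ for all $i$.

Let $Y_j\simeq\D^{j+1}$ be the closed subspace of $M_j$ on which all the $w_i$ vanish. Let $\eta_j$ be the Gauss point of $Y_j\cap\{s=0\}\simeq\D^j$. Then $d_k(\eta_j)=j$, and $\eta_{j+1}$ maps to $\eta_j$. The morphism $Y_j\to M_0$ has relative dimension $0$ on $Y_j^*$ and contracts $\{s=0\}$ to the origin. Its fibres have dimension at most $j$.

\begin{lemm}\label{monomial}
Let $j\leq N-2$, and let $U\to M_j$ be quasi-\'etale, with $U$ affinoid. Let $u'$ be a point of $U\times_{M_j}M_{j+1}$ above $\eta_{j+1}$, with image $u$ in $U$. A function $\phi$ on $U$ either vanishes near $u$, or is the product of a power of $s$ and a unit near $u'$.
\end{lemm}

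\begin{proof}
The closed subspace $\Sigma=\mathrm V(s,w_{j+1},\dots,w_{N-1})$ of $U$ is quasi-\'etale over $\D^j$, hence reduced of dimension $j$. Since $d_k(u)=j$, the ring $\O_{\Sigma,u}$ is a field \cite[Cor.~3.2.9]{D18}. So $s$ and the $w_i$ generate the maximal ideal of $\O_{U,u}$.

Suppose $\phi\neq0$ in this ring. By Krull's intersection theorem, $\phi=P(s,w_{j+1},\dots,w_{N-1})$, where $P$ is a homogeneous polynomial over $\O_{U,u}$, say of degree $m$, whose image $\overline P$ over $\hr u$ is non-zero. Near $u'$ the function $\phi$ is divisible by $s^m$. The quotient takes at $u'$ the value of
\[\overline P\bigl(1,t,g_{j+2}(t),\dots,g_{N-1}(t)\bigr),\qquad t=t_{j+1}.\]
This is a non-zero function on the disc $\D_{\hr u}$, by the choice of the $g_i$. It is evaluated at a non-rigid point, since $d_{\hr u}(u')=1$. The value is therefore non-zero.
\end{proof}

\begin{prop}\label{osgood}
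Let $0\leq e\leq N-1$, and let $B$ be the image of $Y_e$ in $M_0$. For a tower of length $h\leq e$ over $M_0$, the image of $S$ does not contain $B$, and the locus is not equal to $B$.
\end{prop}

\begin{proof}
All fibre products without a subscript are taken over $M_0$.

\subsubsection{The first assertion}\label{osg1}
For $j\leq h$ we construct a compact domain $\Omega_j\subset M_j$ which is a neighbourhood of $\eta_j$, a compact space $U_j$ quasi-\'etale over $\Omega_j$, and an $M_0$-morphism $U_j\to Z_j$. We require that $U_j^*\to\Omega_j^*\times Z_j$ be an isomorphism and that no point of $U_j^*$ lie above $S_j$. Start with $U_0=\Omega_0=M_0$.

Given these data for some $j<h$, put $U=U_j\times_{Z_j}T_j$, and let $\I$ be the ideal on $U$ induced by that of $C_j$. Apply Lemma \ref{monomial} to generators of $\I$ on a finite affinoid covering of $U$. By compactness, we can choose $\Omega_{j+1}$ above $\Omega_j$ so that on $U'=U\times_{M_j}\Omega_{j+1}$ the ideal $\I$ is G-locally either zero or generated by a power of $s$.

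The blow-up $U_{j+1}$ of $U'$ along $\I$ is then the open and closed part of $U'$ where $\I$ is non-zero. It maps to $Z_{j+1}$, and $\I$ is the unit ideal on $U_{j+1}^*$. As $\Omega_{j+1}^*\to M_0$ is flat, we have $U_{j+1}^*=\Omega_{j+1}^*\times Z_{j+1}$. This completes the construction.

The image of $\Omega_h^*$ in $M_0$ is thus disjoint from the image of $S$. But it meets $B$: the preimage of $\Omega_h$ in $Y_e$ is an analytic domain containing $\eta_e$, so it is not contained in $\{s=0\}$.

\subsubsection{The second assertion}\label{osg2}
Suppose that the locus is contained in $B$. We claim that, in the construction above, $\I$ does not vanish near any point $u\in U$ above $\eta_j$.

The fibre of $(t_1,\dots,t_j)\colon M_j\to\D^j$ over the Gauss point is a polydisc with origin $\eta_j$. In it, the image of a compact domain of $U$ containing $u$ is a neighbourhood of the origin (\ref{flat} (b) and \ref{zar}). So this image contains a point with $s\neq0$ and $|w_{j+1}|>\rho|s|$. That point does not come from $M_{j+1}$. Since $M_j^*\to M_0$ is injective, it does not lie above $B$. This proves the claim.

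We may therefore choose each $\Omega_{j+1}$ so that $U_{j+1}=U'$. Then the image of $\Omega_{j+1}^*$ is disjoint from that of $C_j$. Hence the image of $\Omega_h^*$ meets $B$ but not the locus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(1) If $N=1$, map $\D^n$ to the origin of $\D$. If $N\geq2$, put $e=\min(d-n,N-2)$, $X=M_0$ and $Y=Y_e\times\D^n$. The relative dimension of $Y\to X$ is everywhere between $n$ and $n+e\leq d$. The morphism is nowhere flat, since $\dim Y<N+n$. So $\Q(\O_Y/X)_{\geq n}=Y$, and Proposition \ref{osgood} gives the lower bound $e+1$.

(2) Put $e=\min(d-n,N-1)$ and $X=M_0\times\mathscr M(k[\epsilon]/(\epsilon^2))$. Map $Y=Y_e\times\D^n$ to $X$ through $X_{\mathrm{red}}=M_0$. This morphism is nowhere flat. Restrict a given tower to $M_0$ as in \ref{ops}, and apply Proposition \ref{osgood}.
\end{proof}

\begin{rema}
The bound in (1) also holds for a sequence of cuts and blow-ups as in Theorem A that does not come from a tower. For such a sequence, with $h\leq e$, one builds affinoid domains $\Omega_j\ni\eta_j$, no longer required to be neighbourhoods, with $M_0$-morphisms from $\Omega_j$ to the $j$-th blown-up space. At each step, take for $U$ an affinoid domain of $\Omega_j$ which contains $\eta_j$ and maps into one member of the cut. The centres lie above $B$, so by \ref{osg2} and Lemma \ref{monomial} the next one is defined by a power of $s$ on a suitable $\Omega_{j+1}$. Then $\Omega_h^*$ avoids the last exceptional divisor, although its image meets $B$ as in \ref{osg1}. This contradicts Theorem A (1), and completes the proof of Theorem B.
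\end{rema}

\section{Flattening with compact domains}

\begin{theo}\label{compact}
\leavevmode
\begin{enumerate}
\item In the situation of Theorem \ref{main}, assume that $X$ is reduced and $N\leq2$. There are finitely many compact domains $X_i\subset X$, blow-ups $X'_i\to X_i$ with centres contained in $B$, and compact domains $V_i\subset Y_{X'_i}$, such that the images of the $V_i$ cover $Y$ and the strict transform of $\F$ is $X'_i$-flat in dimensions $\geq n$ on $V_i$.
\item Assume that $k$ is not trivially valued. There is a quasi-finite morphism $f$ from a strictly affinoid surface $Y$ to the three-dimensional unit polydisc $X$ with the following property. For any finite family of towers over $X$ in which every $T_j$ is a compact domain of $Z_j$, the images of the divisors $S$ do not cover $f(Y)$.
\end{enumerate}
\end{theo}

In (2) the morphism $f$ is nowhere flat. A domain on which the strict transform of $\O_Y$ is flat therefore lies above $S$, and such domains cannot cover $Y$. So Theorem \ref{compact} implies Theorem C.

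\subsection{Proof of (1)}
We may assume $n\leq d$. Theorem \ref{main} gives a split covering $p\colon T\to X$, a nowhere dense closed subspace $C\subset T$ with ideal $\I$, the blow-up $Z=\Bl_CT$, and a domain $V\subset Y_Z$.

We claim that every $t\in T$ has a neighbourhood $T_t$ which is a compact domain with the following property. Its image $X_t$ has a blow-up $X'_t$, with centre supported on $p(C\cap T_t)$, such that $\I$ becomes invertible on $T_t\times_{X_t}X'_t$.

If $t\notin C$, take $T_t$ disjoint from $C$. If $t$ is rigid, choose $T_t$ finite \'etale over $X_t$ (\ref{qe}) and blow up $\mathrm N(\I)$.

Suppose that $t\in C$ is not rigid. Let $C_1$ and $C_2$ be the two pull-backs of $C_{\mathrm{red}}$ to $T\times_XT$. They are reduced, of dimension at most $1$. A point above $(t,t)$ lies on both and is not rigid. It therefore lies on only one irreducible component of $C_1\cup C_2$, and this component is contained in $C_1\cap C_2$. By compactness, $C_1$ and $C_2$ coincide on $T_t\times_XT_t$ if $T_t$ is small enough. By faithfully flat descent of coherent sheaves \cite[Thm.~3.3]{D21}, $C_{\mathrm{red}}\cap T_t$ comes from a closed subspace of $X_t$. Let $W$ be the blow-up of that subspace, $D$ its exceptional divisor, and $U=T_t\times_{X_t}W$.

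The exceptional divisor of $Z\to T$ has dimension at most $1$. Hence the Zariski closed set of points with positive-dimensional fibre has dimension at most $0$, and consists of rigid points. We may assume that $T_t$ avoids it. Then $\Bl_\I U\to U$ is a $D$-modification, and the claim follows from Lemma \ref{modif} and \ref{bl}.

Cover $T$ by finitely many of the $T_t$. Lemma \ref{transport}, applied to the morphisms $T_t\times_{X_t}X'_t\to Z$, gives compact domains $V_t\subset Y_{X'_t}$ with the required flatness. Let $y\in Y$, let $\tau\in T^\circ$ be the point above $f(y)$, and choose one of our $T_t$ containing $\tau$. The morphism $X'_t\to X_t$ is surjective, since its centre is nowhere dense. So there is a point of $Y\times_X(T_t\times_{X_t}X'_t)$ above $(y,\tau)$. It maps into $V$ by Theorem \ref{main} (2), so $y$ is in the image of $V_t$.\qed

\subsection{The example for (2)}
From now on $k$ is not trivially valued, and we may take $\Gamma=\mathbf R_{>0}$. Choose $\varpi\in k$ with $0<|\varpi|<1$. Put
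\[n_i=(i!)^2,\qquad g(a)=\sum_{i\geq1}\varpi^ia^{n_i},\qquad g_l(a)=\sum_{1\leq i\leq l}\varpi^ia^{n_i}.\]
Let $X$ be the unit polydisc with coordinates $(\xi,w,z)$, and define
\[Y=\{(a,w): |a|\leq1,\ |1+a^2|=1,\ |w|\leq1\},\qquad f(a,w)=\Bigl(\frac a{1+a^2},\ w,\ g(a)-aw\Bigr).\]
The morphism $f$ is quasi-finite. Above $|\xi|=1$ its image has two branches, exchanged by $a\mapsto1/a$. Only one of them continues into $|\xi|<1$. We shall work at a point where the branches meet.

Let $\gamma_r$ be the Gauss point of radius $r$ of the $a$-line. Put $\gamma=\gamma_1$ and $H=\hr\gamma$. Let $y\in Y$ be the $H$-rational point above $\gamma$ given by
\[w=w_0:=\frac{g(a)-g(1/a)}{a-1/a}\in H,\]
and put $x=f(y)$. Note that $|w_0|<1$.

The point $y$ lies in the closure of $\{|a|<1\}$. Indeed, given a neighbourhood of $y$, the graph of a rational function close enough to $w_0$ meets it above $\gamma$, hence also above $\gamma_r$ for $r<1$ close to $1$. Fix an ultrafilter on the set $Y$ which contains $\{|a|<1\}$ and converges to $y$. Let $\mathcal U$ be its image on $X$. Then $\mathcal U$ converges to $x$ and contains $f(Y)$.

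\subsection{Collars}\label{collar}
A \emph{collar} is an affinoid domain of the form $\{r\leq|a|\leq1,\ |q(a)|=1\}$, where $0<r<1$ and $q\in k^\circ[a]$ is monic with $|q(0)|=1$. It contains $\gamma$ and the annulus $r\leq|a|<1$.

Given finitely many $h_i\in k(a)^\times$, there is a collar on which $|h_i|=c_i|a|^{m_i}$ for constants $c_i>0$ and $m_i\in\mathbf Z$. It suffices to check this for a polynomial of Gauss norm $1$, and such a polynomial has the same reduction as $ca^mq(a)$ for suitable $c$, $m$ and $q$. In particular, every neighbourhood of $\gamma$ contains a collar.

\begin{lemm}\label{liouville}
Let $A$ be a collar, $l\geq1$ and $\epsilon\geq2|\varpi|^{l+1}$. Let $\chi$ be an analytic function on the relative disc $\{(a,v): a\in A,\ |v-g_l(1/a)|\leq\epsilon\}$. If $\chi$ vanishes at the point $v=g(1/a)$ of the fibre above $\gamma$, then it vanishes on that whole fibre.
\end{lemm}

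\begin{proof}
Suppose not. The Taylor expansion of $\chi$ at this point of the fibre begins with $b\,(v-g(1/a))^m$, where $b\in H^\times$ and $m\geq1$. Choose $b_0\in k(a)$ with $|b-b_0|<|b|$. There is an integer $\mu$ such that $|b_0(\gamma_r)|=|b|r^\mu$ for $r\leq1$ close to $1$.

Let $i$ be large and put $r_i=2^{-1/n_i}$. For $r_i\leq|a|\leq1$ we have $|g_i(1/a)-g_l(1/a)|\leq2|\varpi|^{l+1}\leq\epsilon$. So $\chi_i(a)=\chi(a,g_i(1/a))$ is analytic on $A\cap\{|a|\geq r_i\}$, and it is bounded there by the supremum norm of $\chi$. In $H$ we have
\[\chi_i=b_0\bigl(-\varpi^{i+1}a^{-n_{i+1}}\bigr)^m(1+\delta_i),\qquad|\delta_i|<1.\]
By continuity, $|\chi_i(\gamma_r)|=|b|\,|\varpi|^{m(i+1)}r^{\mu-mn_{i+1}}$ for $r\leq1$ close to $1$. Since $\log|\chi_i(\gamma_r)|$ is a convex function of $\log r$ for $r_i\leq r\leq1$, it follows that
\[|\chi_i(\gamma_{r_i})|\geq|b|\,|\varpi|^{m(i+1)}r_i^{\mu-mn_{i+1}}=|b|\,|\varpi|^{m(i+1)}\,2^{m(i+1)^2-\mu/n_i}.\]
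The right-hand side tends to infinity with $i$, a contradiction.
\end{proof}

\begin{prop}\label{field}
Let $U\in\mathcal U$ be a compact domain of $X$, and let $C$ be a closed subspace of $U$. There is a compact domain $U'\subset U$, belonging to $\mathcal U$, which is either disjoint from $C$ or contained in $C$.
\end{prop}

\begin{proof}
By the Gerritzen--Grauert theorem and the ultrafilter property, we may assume that $U$ is a rational domain defined by polynomials. It contains $x$, being closed. If $x\notin C$, intersect $U$ with a small neighbourhood of $x$. If $x\in C$, take for $U'$ the connected component of $x$ in $U$. It then suffices to show that \emph{every function $\phi$ on $U$ with $\phi(x)=0$ vanishes on $U'$}.

\subsubsection{A double cover}
Let $\widetilde X$ be the open subset $a(a^4-1)\neq0$ of the affine space with coordinates $(a,v_1,v_2)$. The equations
\[\xi=\frac a{1+a^2},\qquad z+aw=v_1,\qquad z+\frac wa=v_2\]
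define an \'etale morphism $\theta$ from $\widetilde X$ to the affine space containing $X$. It is invariant under the involution $\sigma(a,v_1,v_2)=(1/a,v_2,v_1)$.

Near $y$, the morphism $f$ lifts to $\widetilde X$ by $(a,w)\mapsto(a,\,g(a),\,g(a)-(a-1/a)w)$. This lift sends $y$ to the $H$-rational point $\tilde x$ above $\gamma$ at which $v_1=g(a)$ and $v_2=g(1/a)$. Since $U\in\mathcal U$, every neighbourhood of $\tilde x$ contains a point of $\theta^{-1}(U)$ with $|a|<1$.

\subsubsection{The shape of $U$}
Near $\tilde x$, the set $\theta^{-1}(U)$ is defined by finitely many inequalities $|F_i|\leq\lambda_i$, with $F_i$ analytic and $\lambda_i>0$. Those with $F_i(\tilde x)=0$ can be dropped. For the others, choose $h_i\in k(a)$ with $|F_i-h_i|<|h_i|$ at $\tilde x$; this is possible since $\hr{\tilde x}=H$. On some open neighbourhood $\Omega$ of $\tilde x$, the set $\theta^{-1}(U)$ is then defined by $|h_i(a)|\leq\lambda_i$.

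On a suitable collar these inequalities read $c_i|a|^{m_i}\leq\lambda_i$. They hold for $|a|=1$ and for values $|a|<1$ arbitrarily close to $1$. So they hold on a smaller collar $A$.

Choose $\epsilon>0$ so that, in the fibre above $\gamma$, the closed bidisc $K_\gamma$ with centre $\tilde x$ and radius $\epsilon$ lies in $\Omega$. Choose $l$ with $2|\varpi|^{l+1}\leq\epsilon$. The relative bidisc
\[K=\{a\in A,\ |v_1-g(a)|\leq\epsilon,\ |v_2-g_l(1/a)|\leq\epsilon\}\]
has fibre $K_\gamma$ above $\gamma$. The image of the compact set $K\setminus\Omega$ in $A$ does not contain $\gamma$. By \ref{collar} we can shrink $A$ so that $K\subset\Omega$, and then $K\subset\theta^{-1}(U)$.

\subsubsection{Vanishing}
On $K$, expand
\[\phi\circ\theta=\sum_{m\geq0}\chi_m(a,v_2)\,(v_1-g(a))^m.\]
Since $\phi(x)=0$, Lemma \ref{liouville} shows that $\chi_0$ vanishes on the fibre above $\gamma$. Thus $\phi\circ\theta$ vanishes on $K_\gamma\cap\{v_1=g(a)\}$.

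Both $K_\gamma$ and $\phi\circ\theta$ are invariant under $\sigma$. So $\phi\circ\theta$ also vanishes on $K_\gamma\cap\{v_2=g(1/a)\}$. This means that every $\chi_m$ vanishes at the point $v_2=g(1/a)$ above $\gamma$. By Lemma \ref{liouville} again, $\phi\circ\theta$ vanishes on all of $K_\gamma$.

The bidisc $K_\gamma$ is connected, so it maps into $U'$. Its Gauss point maps to a point with $d_k=3$, which is Zariski dense in the irreducible space $U'$. Hence $\phi$ vanishes on $U'$.
\end{proof}

\subsection{Proof of (2)}
Consider a tower of length $h$ in which every $T_j$ is a compact domain of $Z_j$. Suppose that the image of $S$ belongs to $\mathcal U$. Then so do the images of all the $Z_j$ and $T_j$.

We construct compact domains $X_j\in\mathcal U$ above which $Z_j\to X$ is an isomorphism and $S_j$ is empty, starting with $X_0=X$. Given $X_j$, the part of $T_j$ above it is a compact domain of $X$ belonging to $\mathcal U$. Proposition \ref{field} gives a smaller compact domain $X_{j+1}\in\mathcal U$ which is contained in $C_j$ or disjoint from it. In the first case the image of $Z_{j+1}$ would avoid $X_{j+1}$, which is impossible. So $X_{j+1}$ is disjoint from $C_j$, and it has the required property.

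Now $X_h$ and the image of $S$ are disjoint members of $\mathcal U$, which is absurd. Hence the image of $S$ never belongs to $\mathcal U$. As $\mathcal U$ is an ultrafilter containing $f(Y)$, finitely many such images cannot cover $f(Y)$.\qed

\end{document}
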